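\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hH}{\widehat H}
\newcommand{\La}{\Lambda}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\quad$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf Quantum rigidity of superintegrable systems with a linear integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a maximally superintegrable Schr\"odinger operator on a closed manifold of dimension two or three, with one linear integral and other integrals of any order, has constant curvature and constant potential. In particular the non-round systems of Matveev and Shevchishin on $\Sph^2$ cannot be quantized, whatever potential is added. The proof rests on a sharp rigidity theorem for narrow eigenvalue clusters. It also answers Yau's question on eigenvalue multiplicities for three-spheres with a Killing field or a mirror symmetry.
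\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\geq2$. Its geodesic flow is maximally superintegrable if it has $2n-1$ functionally independent integrals polynomial in the momenta, the Hamiltonian included; see \cite{mpw} for a review. The first examples on a closed surface of non-constant curvature are due to Matveev and Shevchishin \cite{ms}. They live on $\Sph^2$ and have one linear and one cubic integral. Valent, Duval and Shevchishin \cite{vds} made them explicit. Examples of every odd degree were then given in \cite{Va}, and the cubic case was completed in \cite{dmps}.

The conclusion of \cite{vds} asks for a quantization of these systems, and suggests the conformally equivariant one \cite{dlo}. Any prescription which turns the Hamiltonian into a real, formally self-adjoint differential operator leads to
\begin{equation}\label{H}
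\hH=\Delta+V,\qquad V\in C^\infty(M,{\mathbb R}),
\end{equation}
where $\Delta\geq0$ is the Laplacian of $g$. The quantum correction $V$ depends on the prescription. It is therefore not enough to test the Laplacian: every potential must be allowed.

We call $\hH$ {\em maximally superintegrable} if it commutes with differential operators $\widehat F_1=\hH,\widehat F_2,\ldots,\widehat F_{2n-1}$ whose principal symbols $F_i$ are real and have independent differentials at some point. The orders of these operators are arbitrary.

The aim of this article is to determine all such operators under any one of the following symmetry assumptions.
\begin{itemize}
\item[(a)] $n=2$ or $n=3$, and $\hH$ has a linear integral, i.e., it commutes with a differential operator of order exactly one.
\item[(b)] $n=3$, and $\hH$ has a mirror, i.e., an isometric involution which preserves $V$ and fixes a surface pointwise.
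\item[(c)] $M=\Sph^n$ with $n=2r$ or $n=2r+1$, and $g$ and $V$ are invariant under the group ${\rm SO}(2r)$ acting on the first $2r$ coordinates of ${\mathbb R}^{n+1}$.
\end{itemize}
Neither separation of variables, nor conformal flatness, nor analyticity is assumed.

\begin{theorem}\label{T1}
If $\hH$ is maximally superintegrable and satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}, then $g$ has constant curvature and $V$ is constant.
\end{theorem}

We deduce this from a statement which does not mention higher integrals. When the geodesic flow is periodic, the spectrum of $\hH$ splits into clusters of bounded diameter. Let $w_k$ be the diameter of the $k$-th cluster.

\begin{theorem}\label{T2}
Suppose that the geodesic flow of $g$ is periodic and that $\hH$ satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}, with $M=\Sph^2$ if $n=2$. If $w_k=o(k^{-2})$, then $g$ has constant curvature and $V$ is constant.
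\end{theorem}

The rate is optimal, since an odd potential on the round sphere gives $w_k=O(k^{-2})$ \cite{Gu}.

Yau asked whether the round sphere is determined by the multiplicities of its eigenvalues. Engman \cite{En} proved this for surfaces of revolution. Zelditch \cite{Ze} showed that a metric on $\Sph^n$ with the round multiplicities is Zoll, with a single eigenvalue in each high cluster. Together with Theorem~\ref{T2}, his result gives:

\begin{corollary}
A smooth metric on $\Sph^3$ whose Laplacian has the multiplicities $1,4,9,16,\ldots$, and which has a non-zero Killing field or a mirror, is round. The same holds on $\Sph^n$ for metrics which have the round multiplicities and satisfy {\rm (c)}.
\end{corollary}

Potentials on the round sphere were studied by Guillemin \cite{Gu} and Widom \cite{Wi}. In Theorem~\ref{T2} the metric and the potential vary together, so that one could a priori compensate for the other.

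In Section~\ref{S2} we bring $\hH$ to a normal form which contains a single constant $c$, and give a criterion for $c$ to vanish. In Section~\ref{S3} we treat surfaces, where the difficulty is to control the low eigenvalues. In Section~\ref{S4} we treat dimension three. There $c$ is computed twice, on all functions and on the invariant ones. The first computation measures the deviation from constant curvature and constant potential, while the second gives zero. In Section~\ref{S5} we reduce case (c) to the previous ones. Section~\ref{S6} lists what is left open, and the Appendix proves that the geodesic flow is periodic.

\section{The spectrum of the Hamiltonian}\label{S2}

\subsection{Notation and known results}

We write $SM$ for the unit cotangent bundle and $\phi_t$ for the geodesic flow. We write $\Psi^m$ for the classical pseudodifferential operators of order $m$, and $\sigma_A$ for the principal symbol of $A$. When $\phi_t$ is periodic we scale $g$ so that its least period is $2\pi$. Some geodesics may be shorter.

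We will use three standard facts.

\medskip\noindent{\bf (F1)} \cite{We,CdV} If $\phi_t$ is periodic, there are constants $\beta$ and $C$ such that every eigenvalue of $\hH$ is within distance $C$ of some $\nu_k^2$, where $\nu_k=k+\beta$. These constants can be chosen uniformly in a compact smooth family of such operators. For large $k$, let $\Pi_k$ be the projector on the $k$-th cluster. Let $\La$ be equal to $\nu_k$ on its range, and to a fixed positive element of $\beta+{\mathbb Z}$ on the finitely many remaining eigenspaces. Then $\La\in\Psi^1$, $\sigma_\La=|\xi|$ and $\hH-\La^2\in\Psi^0$.

\medskip\noindent{\bf (F2)} \cite{DG,We} For $A\in\Psi^0$ we have
\begin{equation}\label{szego}
\Tr(A\Pi_k)=C_n\,k^{n-1}\int_{SM}\sigma_A+O(k^{n-2}),\qquad C_n>0.
\end{equation}
If $\iota$ is an isometric involution preserving $V$ whose action on $SM$ is none of the $\phi_t$, then $\Tr(\iota A\Pi_k)=O(k^{n-2})$.

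Both statements are the clean trace formula, applied to the periodic distributions $\Tr(Ae^{it(\La-\beta)})$ and $\Tr(\iota Ae^{it(\La-\beta)})$. Indeed the maps involved lie in a compact group. Except for the identity, their fixed sets are symplectic submanifolds of codimension at least two.

\medskip\noindent{\bf (F3)} \cite{Gi} As $t\to0$ we have $\Tr e^{-t\hH}\sim(4\pi t)^{-n/2}\sum_ja_jt^j$. With $s_g$ the scalar curvature, $a_0={\rm vol}(M)$ and
\begin{equation}\label{heat}
\begin{split}
a_1&=\int_M\Big(\frac{s_g}6-V\Big),\\
a_2&=\int_M\Big[\frac12\Big(\frac{s_g}6-V\Big)^2+\frac{|{\rm Riem}|^2-|{\rm Ric}|^2}{180}\Big].
\end{split}
\end{equation}

\medskip
Let us translate assumption (a). Since $\hH$ is real, it commutes with a real operator $X+f$, where $X\neq0$ is a vector field. The terms of order two, one and zero in the commutator show in turn that $X$ is Killing, that $f$ is constant, and that $XV=0$. The closure of the flow of $X$ is a torus. Hence there is an effective isometric circle action $\gamma_\theta$ preserving $V$. We denote by $\widehat L$ its self-adjoint generator and by $L$ the symbol of $\widehat L$.

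\subsection{Superintegrability and the clusters}

\begin{proposition}\label{P1}
If $\hH$ is maximally superintegrable, then $\phi_t$ is periodic and $w_k=O(k^{-N})$ for every $N$.
\end{proposition}

\pf By Proposition~\ref{PA} in the Appendix, the flow is periodic and the $dF_i$ are independent on a dense set. There the Hamiltonian fields of the $F_i$ span the tangent space of $SM$.

The $\widehat F_i$ preserve the eigenspaces of $\hH$, so they commute with $\La$. Suppose that
\[
Q=\hH-\La^2-\sum_{j<N}c_j\La^{-j}\in\Psi^{-N}
\]
for some constants $c_j$, as is the case for $N=0$. Then $[Q,\widehat F_i]=0$, hence $\{\sigma_Q,F_i\}=0$. So $\sigma_Q$ is a constant $c_N$ on the connected manifold $SM$, and the induction continues. Finally $w_k\leq2\|Q\Pi_k\|=O(k^{-N})$. \cqfd

Theorem~\ref{T1} thus follows from Theorem~\ref{T2}. Indeed a closed surface with periodic geodesic flow is a sphere or a projective plane \cite[7.37]{Be}, and in the second case we lift all the operators to the sphere. From now on the flow is periodic.

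\subsection{Raising operators and multiplicities}

Let $K$ be a group of isometries preserving $V$, either finite or a circle. Put $\Sigma=SM$ in the first case and $\Sigma=SM\cap\{L=0\}$ in the second.

\begin{lemma}\label{L1}
There are an integer $d\geq1$ and operators $B_1,\ldots,B_N\in\Psi^0$ commuting with $K$, such that $[\La,B_i]=d\,B_i$ and such that their symbols have no common zero on $\Sigma$.
\end{lemma}

\pf The group $K\times\Sph^1$ acts on $SM$, the second factor by $\phi_t$. The stabilizer of a point $z\in\Sigma$ has finite image in $\Sph^1$. Otherwise the geodesic vector field would be tangent at $z$ to the $K$-orbit. This is impossible, because the Liouville form equals $1$ on the former and vanishes on the latter.

Hence for some $d\geq1$ there is a smooth $K$-invariant function $b$ with $b\circ\phi_t=e^{idt}b$ and $b(z)\neq0$. Finitely many such functions have no common zero on $\Sigma$. Taking powers, we give them the same $d$. Quantize them, average over $K$, and apply the projection
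\begin{equation}\label{proj}
B\longmapsto\frac1{2\pi}\int_0^{2\pi}e^{-idt}\,e^{it\La}Be^{-it\La}\,dt .
\end{equation}
By Egorov's theorem we stay in $\Psi^0$ and keep the same symbols. \cqfd

A {\em quasi-polynomial} in $k$ is a polynomial whose coefficients are periodic in $k$. The next proof is an elliptic version of the Koszul argument for the Hilbert polynomial.

\begin{lemma}\label{L2}
The dimension $d_k$ of the $K$-invariant part of the $k$-th cluster is a quasi-polynomial for large $k$.
\end{lemma}

\pf On $L^2(M)^K\otimes\bigwedge{\mathbb C}^N$ consider the self-adjoint operator
\[
{\cal D}=\sum_i\big(B_i\otimes\epsilon_i+B_i^*\otimes\epsilon_i^*\big),
\]
where $\epsilon_i$ is the exterior product with the $i$-th basis vector. Modulo compact operators ${\cal D}^2=\sum_iB_i^*B_i$.

This sum is Fredholm on $L^2(M)^K$. For finite $K$ it is elliptic. For a circle it becomes elliptic when we add $\widehat L^2\La^{-2}$, which vanishes on invariant functions. So $\ker{\cal D}$ is finite-dimensional.

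Let $p$ denote the exterior degree. The operator ${\cal D}$ changes the parity of $p$ and commutes with $\La-dp$. For large $k$ it is invertible on the finite-dimensional space where $\La-dp=\nu_k$. The even and odd parts of this space then have the same dimension, that is,
\[
\sum_{p=0}^N(-1)^p\binom Np\,d_{k+pd}=0 .
\]
The solutions of this recurrence are quasi-polynomials. \cqfd

\subsection{The normal form}

\begin{proposition}\label{P2}
If $w_k=o(k^{-2})$ then, after adding a constant to $V$,
\begin{equation}\label{nf}
\hH=\La^2+c\,\La^{-2}+R,\qquad c\in{\mathbb R},\quad R\in\Psi^{-3}.
\end{equation}
\end{proposition}

\pf Let $j\leq2$, and suppose that $Q=\hH-\La^2-\sum_{i<j}c_i\La^{-i}$ lies in $\Psi^{-j}$. On the $k$-th cluster, the eigenvalues of $A=Q\La^j$ lie in an interval whose length tends to zero. By (\ref{szego}), applied to $1$, $A$ and $A^2$, their variance tends to the variance of $\sigma_A$ on $SM$. So $\sigma_A$ is a constant $c_j$. After three steps,
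\[
\hH=\La^2+c_0+c_1\La^{-1}+c_2\La^{-2}\mod\Psi^{-3}.
\]
We absorb $c_0$ into $V$. It remains to prove that $c_1=0$.

For a full symbol $\sum a_j$, with $a_j$ homogeneous of integer degree $j$, put
\[
\tau\Big(\sum a_j\Big)=\sum(-1)^j\,a_j(x,-\xi).
\]
The map $\tau$ is multiplicative, commutes with $\partial_x$ and $\partial_\xi$, and fixes polynomials in $\xi$. It is therefore compatible with the formulas for composition and for changes of coordinates. So it defines an automorphism of the algebra of operators modulo smoothing ones, which fixes the differential operators. Its fixed points are the odd class of \cite{KV}.

Let $S$ be the formal square root of $\hH$ with principal symbol $|\xi|$. Then $\tau S$ is the square root with principal symbol $-|\xi|$, so $\tau S=-S$. Since $\La=S-\frac12c_1S^{-2}$ modulo $\Psi^{-3}$, we get
\[
\tau\La=-\La-c_1\La^{-2}\mod\Psi^{-3}.
\]
Take from Lemma~\ref{L1} an operator $B$ with $[\La,B]=dB$ and with symbol $b\neq0$. Applying $\tau$, and writing $B'=\tau B$, we obtain
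\[
[\La,B']+d\,B'+c_1[\La^{-2},B']\in\Psi^{-4}.
\]
Now apply the projection (\ref{proj}) with $-d$ in place of $d$, and let $B''$ be the image of $B'$. The first two terms cancel, which leaves $c_1[\La^{-2},B'']\in\Psi^{-4}$.

The symbol $b(x,-\xi)$ of $B'$ is multiplied by $e^{-idt}$ under $\phi_t$. Hence it is also the symbol of $B''$. But $[\La^{-2},B'']=2d\,B''\La^{-3}$ modulo $\Psi^{-4}$, and this has order exactly $-3$. So $c_1=0$. \cqfd

\subsection{A criterion for the vanishing of $c$}

Let $n\leq3$ and assume (\ref{nf}). Let $T$ be a bounded operator commuting with $\hH$. Suppose that $\Tr(T\Pi_k)$ is a quasi-polynomial for large $k$. Suppose also that, for some $p\in\{1,2\}$,
\begin{equation}\label{growth}
\Tr(TA\Pi_k)=O(k^p)\qquad\hbox{for all }A\in\Psi^0 .
\end{equation}
Summing over large $k$, we define
\[
\zeta_T(s)=\sum_k\Tr(T\hH^{-s}\Pi_k),\qquad D_T(u)=\sum_k\Tr(T\Pi_k)\,\nu_k^{-u}.
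\]
The function $D_T$ is a finite combination of Hurwitz zeta functions. It is meromorphic, with at most simple poles, located at $u=1,\ldots,p+1$.

On the $k$-th cluster,
\[
\hH^{-s}=\nu_k^{-2s}\big(1-cs\,\nu_k^{-4}-s\,R\,\nu_k^{-2}+O(k^{-8})\big).
\]
Applying (\ref{growth}) to $A=R\La^3$, we deduce that
\begin{equation}\label{zeta}
\zeta_T(s)=D_T(2s)-c\,s\,D_T(2s+4)+h(s),
\end{equation}
where $h$ is holomorphic for ${\rm Re}\,s>(p-4)/2$.

\begin{proposition}\label{P3}
Suppose that $p=1$. Suppose moreover that $\Tr(Te^{-t\hH})$ has an asymptotic expansion in integer powers of $t^{1/2}$, without logarithms, in which the coefficient of $t^{-1}$ is not zero. Then $c=0$.
\end{proposition}

\pf The finitely many omitted eigenvalues contribute a power series in $t$. So, by the Mellin transform, $\Gamma(s)\zeta_T(s)$ has only simple poles, and one of them is $s=1$. By (\ref{zeta}), the residue $\alpha$ of $D_T$ at $u=2$ is therefore not zero.

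Since $\Gamma$ has a pole at $s=-1$, the function $\zeta_T$ must be regular there. By (\ref{zeta}) its residue at this point is $c\,\alpha/2$. Hence $c=0$. \cqfd

\section{The two-dimensional case}\label{S3}

\subsection{The joint spectrum}

Here $M=\Sph^2$, and $\hH$ commutes with a circle action. Since all the geodesics are closed, we may write \cite[4.13, 4.16]{Be}
\[
g=\big(1+f(\cos r)\big)^2dr^2+\sin^2r\,d\varphi^2,
\]
with $f$ smooth and odd, $f(\pm1)=0$ and $|f|<1$. Conversely, every such $f$ gives a Zoll metric with geodesics of length $2\pi$.

For $m\in{\mathbb Z}$, label the eigenvalues of $\hH$ on $\{\widehat L=m\}$ in increasing order as $E_{k,m}$, with $k=|m|,|m|+1,\ldots$

\begin{lemma}\label{L3}
We may take $\beta=1/2$. For large $k$, the $k$-th cluster consists exactly of the $E_{k,m}$ with $|m|\leq k$.
\end{lemma}

\pf Replace $(f,V)$ by $(uf,uV)$, with $0\leq u\leq1$. This joins $\hH$ to the round Laplacian through a compact family to which (F1) applies, so $\beta=1/2$. For large $k$, the number $k^2$ is then an eigenvalue of no member of the family. So the number of eigenvalues below $k^2$ on $\{\widehat L=m\}$ does not depend on $u$. At $u=0$ it equals $\max(k-|m|,0)$. \cqfd

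Now assume $w_k=o(k^{-2})$, and normalize $V$ as in Proposition~\ref{P2}. By Lemma~\ref{L3}, (F2) and (F3), Proposition~\ref{P3} applies with $T=1$. So $c=0$, and the numbers
\[
\delta_{k,m}=E_{k,m}-(k+\tfrac12)^2
\]
are $O(k^{-3})$, uniformly in $m$. For the Laplacian, compare \cite{Ze}. In particular
\[
\delta(\theta)=\sum_{k,m}\delta_{k,m}\,e^{im\theta}
\]
converges absolutely and defines a continuous function on the circle.

\subsection{The low eigenvalues}

So far the first eigenvalues could be anything. We control them by an argument modelled on the vanishing theorem of Atiyah and Hirzebruch \cite{AH}: a function given by a fixed point formula cannot be bounded unless it vanishes.

\begin{proposition}\label{P4}
The function $\delta$ is identically zero.
\end{proposition}

\pf Let $\hH_0$ be the round Laplacian plus $1/4$. Its eigenvalues are $(k+\frac12)^2$, with the same labels $(k,m)$. By dominated convergence, for each $\theta$,
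\begin{equation}\label{diff}
\Tr(e^{i\theta\widehat L}e^{-t\hH})-\Tr(e^{i\theta\widehat L}e^{-t\hH_0})=-t\,\delta(\theta)+o(t).
\end{equation}
For $\theta\notin2\pi{\mathbb Z}$ the rotation fixes only the two poles. By Donnelly's formula \cite{Do}, each pole contributes to the first trace the amount
\[
\frac1{4\sin^2(\theta/2)}+t\left(\frac{\kappa}{8\sin^4(\theta/2)}-\frac{V}{4\sin^2(\theta/2)}\right)+O(t^2).
\]
Here the Gaussian curvature $\kappa$ and the potential are evaluated at that pole. (To this order the potential only multiplies the contribution by $1-tV$.) The same formula holds for $\hH_0$. Therefore
\[
\delta(\theta)=\frac{A_1}{\sin^2(\theta/2)}+\frac{A_2}{\sin^4(\theta/2)}
\]
for some constants $A_1$ and $A_2$. Since $\delta$ is bounded, $A_1=A_2=0$. By continuity $\delta(0)=0$ as well. \cqfd

\noindent{\bf Proof of Theorem~\ref{T2} for $n=2$:} Take $\theta=0$ in (\ref{diff}). The invariants $a_0$, $a_1$ and $a_2$ of $\hH$ are then those of $\hH_0$. With $U=\kappa/3-V$, formula (\ref{heat}) and the Gauss--Bonnet theorem give
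\[
\int_M1=\int_M\kappa=4\pi,\qquad\int_MU=\frac{4\pi}{12},
\]
\[
\int_M\Big(\frac{U^2}2+\frac{\kappa^2}{90}\Big)=4\pi\Big(\frac1{2\cdot12^2}+\frac1{90}\Big).
\]
It follows that
\[
\int_M\Big[\frac12\Big(U-\frac1{12}\Big)^2+\frac1{90}(\kappa-1)^2\Big]=0 .
\]
So $\kappa=1$ and $V$ is constant. \cqfd

\subsection{Comparison with the classical results}

The metrics on $\Sph^2$ obtained in \cite{ms,vds,Va,dmps} all have the linear integral $P_\varphi$. Theorem~\ref{T1} therefore settles their quantization, in every degree.

\begin{corollary}
Let $g$ be a superintegrable metric on $\Sph^2$ of non-constant curvature, with a linear integral $L$ and a further integral $F$ of any degree. There is no smooth real potential $V$ for which $\Delta+V$ commutes with differential operators having the principal symbols $L$ and $F$.
\end{corollary}

The obstruction is global. To see this, let the circle act on $\Sph^3\subset{\mathbb C}^2$ with weights $(1,3)$. On invariant functions, the round Laplacian is conjugate to an operator (\ref{H}) on the quotient. The quotient is an orbifold with one cone point, and its curvature is not constant.

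Write ${\rm so}(4)={\rm su}(2)\oplus{\rm su}(2)$, with standard generators $J_3,J_\pm$ and $J_3',J_\pm'$. With suitable signs the circle is generated by $4J_3-2J_3'$. This element commutes with $J_3$ and with $J_+(J_+')^2$. These descend to a linear and a cubic quantum integral. So Theorem~\ref{T1} fails for orbifolds.

\section{The three-dimensional case}\label{S4}

We assume $n=3$ and $w_k=o(k^{-2})$, and normalize $V$ as in Proposition~\ref{P2}.

\subsection{The constant $c$ and the curvature}

\begin{proposition}\label{P5}
If $c=0$, then $g$ has constant curvature and $V$ is constant.
\end{proposition}

\pf By Lemma~\ref{L2} and (F2), formula (\ref{zeta}) holds with $T=1$ and $p=2$. If $c=0$, it shows that $\zeta_1$ is regular at $s=-1/2$. So the heat trace has no term in $t^{1/2}$, which means that $a_2=0$.

In dimension three $|{\rm Riem}|^2=4|{\rm Ric}|^2-s_g^2$. Hence (\ref{heat}) becomes
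\[
a_2=\int_M\Big[\frac12\Big(\frac{s_g}6-V\Big)^2+\frac1{60}\Big|{\rm Ric}-\frac{s_g}3\,g\Big|^2\Big].
\]
The metric is therefore Einstein, hence of constant curvature, and $V=s_g/6$. \cqfd

The positivity of $a_2$ in low dimensions is classical; see \cite{Ta}. The point is to prove that $c=0$. For this we use the symmetry to lower the effective dimension to two, and then apply Proposition~\ref{P3}.

We will need the expansion of the heat kernel near the diagonal,
\begin{equation}\label{kernel}
e^{-t\hH}(x,y)\sim(4\pi t)^{-3/2}\,e^{-{\rm dist}^2(x,y)/4t}\sum_jt^ju_j(x,y),\qquad u_0>0.
\end{equation}
Away from the diagonal the kernel is $O(t^\infty)$.

\subsection{First case: a linear integral}

Let $T$ be the projector on the functions invariant under the circle. Expansions of the following kind were studied by Br\"uning and Heintze \cite{BH}. We give a direct argument, since the absence of logarithms is essential.

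\begin{lemma}\label{L4}
The trace $\Tr(Te^{-t\hH})$ has an expansion in integer powers of $t^{1/2}$, without logarithms. Its leading term is a positive multiple of $t^{-1}$.
\end{lemma}

\pf The trace is the integral of $e^{-t\hH}(x,\gamma_\theta x)$ over $\Sph^1\times M$, divided by $2\pi$. By (\ref{kernel}) and an invariant partition of unity, it suffices to expand integrals
\[
I(t)=\iint e^{-\Phi/4t}\,a\;d\theta\,dx,\qquad\Phi(\theta,x)={\rm dist}^2(x,\gamma_\theta x),
\]
where the amplitude $a$ is smooth and invariant.

The fixed set $Z$ of the action is a finite union of closed curves, possibly empty. As the action is effective, $\gamma_\theta$ rotates their normal planes by the angle $\pm\theta$.

Away from $\{0\}\times Z$, the function $\Phi$ has a Morse--Bott minimum along its zero set. Near a zero $(\theta_0,x_0)$ with $x_0\notin Z$, this set is $\{\theta_0\}\times{\rm Fix}(\gamma_{\theta_0})$. The normal Hessian is non-degenerate because the Killing field is orthogonal to the image of $d\gamma_{\theta_0}-1$. Near a zero with $x_0\in Z$ and $\theta_0\neq0$, the set is $\Sph^1\times Z$, and $d\gamma_{\theta_0}-1$ is invertible on the normal plane. In both cases Laplace's method gives an expansion of $I(t)$ in positive powers of $t^{1/2}$.

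Near $\{0\}\times Z$ we use Fermi coordinates $(y,v)$, with $y\in Z$, $v\in{\mathbb R}^2$ and $r=|v|$. Smooth invariant functions are smooth functions of $(y,r^2)$. The function $\Phi$ vanishes at $r=0$, and it vanishes to second order at $\theta=0$. Thus
\[
\Phi=\theta^2r^2\,\omega(\theta,y,r^2),\qquad\omega(0,y,0)=1,
\]
with $\omega$ smooth. Take $\vartheta=\theta\sqrt\omega$ as a new variable and integrate over $y$ and over the angle of $v$. For some smooth, compactly supported $\tilde a$ we obtain
\begin{align*}
I(t)&=\iint e^{-\vartheta^2r^2/4t}\,\tilde a(\vartheta,r^2)\,r\,dr\,d\vartheta
=\frac1{2\pi i}\int_{{\rm Re}\,s=1/4}\Gamma(s)\,(4t)^s\,{\cal M}(s)\,ds,\\
{\cal M}(s)&=\int_{\mathbb R}\int_0^\infty|\vartheta|^{-2s}\,r^{1-2s}\,\tilde a(\vartheta,r^2)\,dr\,d\vartheta .
\end{align*}
The integral over $\vartheta$ produces simple poles at $s=\frac12,\frac32,\ldots$ The integral over $r$ produces simple poles at $s=1,2,\ldots$ These two sets are disjoint, so all the poles of ${\cal M}$ are simple. Moreover $\Gamma(s){\cal M}(s)$ decays rapidly on vertical lines. Moving the contour to the right gives again an expansion in positive powers of $t^{1/2}$.

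Finally, since $u_0>0$, each piece contributes a non-negative amount to the coefficient of $t^{-1}$. The hypersurface $\theta=0$, away from $Z$, contributes a positive amount. \cqfd

By Lemma~\ref{L2}, $d_k=\Tr(T\Pi_k)$ is a quasi-polynomial for large $k$. It is non-negative, and $\Tr(Te^{-t\hH})=O(t^{-1})$, so its degree is at most one. Since $T\Pi_k$ is an orthogonal projector,
\[
|\Tr(TA\Pi_k)|\leq\|A\|\,d_k=O(k).
\]
Proposition~\ref{P3} gives $c=0$, and Proposition~\ref{P5} proves Theorem~\ref{T2} in case (a).

\subsection{Second case: a mirror}

Let $T=\iota$ be the mirror. Applying Lemma~\ref{L2} to $K=\{1\}$ and to $K=\{1,\iota\}$, we see that $\Tr(\iota\Pi_k)$ is a quasi-polynomial for large $k$.

The mirror reverses the vectors normal to its fixed surface. No $\phi_t$ maps a unit vector to its opposite, since the geodesic would then have zero velocity at time $t/2$. So (F2) gives (\ref{growth}) with $p=1$.

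The function ${\rm dist}^2(x,\iota x)$ has a Morse--Bott minimum along the fixed set of $\iota$. By (\ref{kernel}), $\Tr(\iota e^{-t\hH})$ has an expansion in powers of $t^{1/2}$. Its leading term is $t^{-1}$ times a positive multiple of the area of the fixed surfaces. Propositions~\ref{P3} and~\ref{P5} now prove Theorem~\ref{T2} in case (b).

\section{The higher-dimensional case}\label{S5}

We assume (c) and $w_k=o(k^{-2})$. The case $r=1$ is contained in (a), so let $r\geq2$.

\subsection{Reduction of the Hamiltonian}

The principal isotropy group ${\rm SO}(2r-1)$ acts irreducibly on the tangent space of an orbit and trivially on its normal space. The metric is therefore a warped product
\[
g=g_B+\rho^2\,g_{\Sph^{2r-1}},
\]
where $B$ is an interval if $n=2r$ and a disc if $n=2r+1$.

The fixed set $M'$ of ${\rm SO}(2r-2)$ is a totally geodesic sphere of dimension two or three. Its metric is $g'=g_B+\rho^2d\varphi^2$. Every geodesic of $M$ lies in a translate of $M'$, so the two flows have the same least period.

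Let us restrict $\hH$ to the spherical harmonics of degree $l$ on $\Sph^{2r-1}$, and conjugate by $\rho^{\,r-1/2}$. We obtain the Friedrichs extension on $B$ of
\begin{equation}\label{red}
\Delta_B+\frac{m^2-\frac14}{\rho^2}+V+V_r,\qquad m=l+r-1,
\end{equation}
where
\[
V_r=-\Big(r-\frac12\Big)\frac{\Delta_B\rho}\rho+\Big(r-\frac12\Big)\Big(r-\frac32\Big)\frac{|\nabla\rho|^2-1}{\rho^2}.
\]
Let $x$ be the distance to the axis $\{\rho=0\}$. In Fermi coordinates, $\rho/x$ and the coefficients of $g_B$ are smooth and even in $x$, and $\rho/x=1$ on the axis. So $V_r$ is a smooth function on $M'$.

Define on $M'$ the operator
\[
\hH'=\Delta_{g'}+V+V_r-V_1 .
\]
It commutes with $\widehat L=-i\partial_\varphi$. Its restriction to $\{\widehat L=\pm m\}$ is also equivalent to (\ref{red}). Hence every eigenvalue of $\hH'$ with $|m|\geq r-1$ is an eigenvalue of $\hH$. In particular the clusters of the two operators have the same centres.

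\subsection{End of the proof}

Normalize $V$ so that (\ref{nf}) holds for $\hH$. With $\La'$ the operator of (F1) on $M'$, put
\[
R'=\hH'-\La'^2-c\,\La'^{-2}\in\Psi^0,\qquad
Y=\prod_{|m|<r-1}\big((\widehat L-m)\La'^{-1}\big)\in\Psi^0 .
\]
The operator $Y$ annihilates the modes $|m|<r-1$. On the other modes $R'$ is $O(k^{-3})$ on the $k$-th cluster. So $R'Y\La'^3$ is bounded, and $R'Y\in\Psi^{-3}$.

The symbol of $Y$ is a power of $L/|\xi|$, which is non-zero on a dense set. It follows that $R'\in\Psi^{-3}$. The clusters of $\hH'$ thus have diameter $O(k^{-3})$.

By Sections~\ref{S3} and~\ref{S4}, the metric $g'$ is round and $V+V_r-V_1$ is constant. The circle then acts as a rotation about a totally geodesic axis. So $\nabla^2\rho=-\rho\,g_B$ and $|\nabla\rho|^2=1-\rho^2$. Consequently $g$ is round, $V_r$ and $V_1$ are constant, and so is $V$. This completes the proof of Theorems~\ref{T2} and~\ref{T1}. \cqfd

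\section{Conclusion}\label{S6}

On closed manifolds of dimension two and three, a maximally superintegrable Schr\"odinger operator with a linear integral has constant curvature and constant potential. The many classical systems on $\Sph^2$ with a linear integral thus have no quantum counterpart. Theorem~\ref{T2} locates the obstruction: a potential can never make the clusters narrower than order $k^{-2}$ for all large $k$.

We have not removed the symmetry assumption. In dimension three it is used only to show that $c=0$, so that this single identity separates Theorem~\ref{T2} from a full answer to Yau's question on $\Sph^3$. For $n\geq4$ we have treated only case (c).

It is asked in \cite[\S3.2]{bmmt} whether $\Sph^n$, for $n>2$, carries a maximally superintegrable metric which is not conformally flat. Theorem~\ref{T1} gives a negative answer to the quantum version of this question under (a), (b) or (c). It does not decide the classical question.

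\section{Appendix: periodicity of the geodesic flow}

The following fact is commonly used; see \cite{ms} and \cite[\S8.2]{bkm}. We include a proof because our metrics are only smooth.

\begin{proposition}\label{PA}
Let $F_1=|\xi|^2,F_2,\ldots,F_{2n-1}$ be homogeneous polynomial integrals of the geodesic flow on $M$, with independent differentials at some point. Then their differentials are independent on a dense set, and the flow is periodic on $SM$.
\end{proposition}

\pf Let $X$ be the Hamiltonian field of $F_1$ and $\Omega$ the Liouville volume form. Off the zero section,
\[
dF_1\wedge\cdots\wedge dF_{2n-1}=J\,i_X\Omega
\]
for a function $J$ invariant under the flow. All the products $J\xi_i$ are polynomial in $\xi$, hence so is $J$. Thus $J$ is a non-zero Killing tensor. A Killing tensor is determined by a finite jet at any point, so $J$ vanishes nowhere to infinite order. This proves the first claim.

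By Sard's theorem, $F=(F_2,\ldots,F_{2n-1})$ attains a regular value on $SM$. The nearby level sets form a smooth family of closed geodesics, and the length is constant in such a family. So for some $t_0>0$ the interior $W$ of the fixed set of $\phi_{t_0}$ is not empty. We will show that $W$ is closed.

Call an arc $z(u)$ in $SM$ admissible if all the zeros of $J(z(u))$ have finite order. We claim that an admissible arc starting in $W$ is fixed by $\phi_{t_0}$. Suppose that it is fixed up to $u=u_0$. Then the distance from $z(u)$ to $\phi_{t_0}z(u)$ is $O(|u-u_0|^\infty)$.

In a flow box, $F$ induces a map on a transversal whose Jacobian is comparable to $J$. This map is injective on a ball around $z(u)$ of radius comparable to $|J(z(u))|$, and this radius is at least a power of $|u-u_0|$. Since $F\circ\phi_{t_0}=F$, we get
\[
\phi_{t_0}z(u)=\phi_{\varepsilon(u)}z(u)
\]
for $u$ near $u_0$, with $\varepsilon$ smooth and $\varepsilon(u_0)=0$. These closed geodesics have the constant length $t_0-\varepsilon(u)$. So $\varepsilon=0$, which proves the claim.

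Now let $z_0\in\overline W$. In local coordinates, choose a direction $e$ and an integer $N$ with $\partial_e^NJ(z_0)\neq0$. In a small ball around $z_0$, every segment with direction close to $\pm e$ is admissible. Such segments, issued from a point of $W$ very close to $z_0$, fill an open cone which is fixed by $\phi_{t_0}$. Take a point of this cone at a definite distance from $z_0$, in a direction close to $e$. The admissible segments issued from it cover a neighbourhood of $z_0$. Hence $z_0\in W$, and $W=SM$ by connectedness. \cqfd

\end{document}
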